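\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bg}{\mathbf g}
\newcommand{\bF}{\mathbf F}
\newcommand{\bn}{\boldsymbol\nabla}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Mext}{\mathcal M_{\mathrm{ext}}}
\newcommand{\Sext}{\mathcal S_{\mathrm{ext}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
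\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On globally hyperbolic Israel--Wilson--Perj\'es spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A four-dimensional spacetime with a supercovariantly constant spinor is locally of Israel--Wilson--Perj\'es form wherever the Dirac current $K$ of the spinor is timelike. A conjecture going back to Hartle and Hawking asserts that the only such spacetimes without naked singularities are the static ones of Majumdar and Papapetrou. We prove this for every asymptotically flat, globally hyperbolic domain of outer communications on which $K$ is complete. Nothing is assumed about the horizon, the topology, or the causal type of $K$ away from infinity, and charged matter is allowed. The domain is $\R\times(\R^3\smallsetminus S)$ with metric $-H^{-2}dt^2+H^2\delta$, where $H$ is positive and superharmonic and $S$ is compact, of Hausdorff dimension at most $1/2$. In electrovacuum, if the second Betti number is finite, it is a standard Majumdar--Papapetrou spacetime.
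\end{abstract}

\maketitle

\section{Introduction}

Overdetermined spinor equations govern the equality cases of many inequalities in geometry and general relativity. Parallel spinors appear when the mass vanishes, and imaginary Killing spinors play the same role in the hyperbolic setting. In Einstein--Maxwell theory the mass is bounded below by the charge, and equality produces a \emph{supercovariantly constant spinor}~\cite{GH}.

Such a spinor $\psi$ determines a causal Killing field $K$, its \emph{Dirac current}. Tod~\cite{To} showed that, where $K$ is timelike, the metric has locally the form found by Israel, Wilson and Perj\'es~\cite{IW,Pe},
\[
 \bg=-|H|^{-2}(dt-\omega)^2+|H|^2\delta,\qquad d\omega=2\im(\bar H\star dH).
\]
Here $\delta$ is the Euclidean metric and $H$ is a complex function, harmonic in the absence of matter. Real functions $H$ give the static Majumdar--Papapetrou metrics. These are called \emph{standard} when $H=1+\sum m_j|x-a_j|^{-1}$ is a finite sum with $m_j>0$. Hartle and Hawking~\cite{HH} showed that the standard metrics describe black holes, and found naked singularities in the non-static solutions they examined. The resulting conjecture, recalled in~\cite[Sec.~1]{CRT}, is that every non-singular Israel--Wilson--Perj\'es solution belongs to the Majumdar--Papapetrou family.

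The conjecture is known when the geometry near the black holes is prescribed. Chru\'sciel, Reall and Tod~\cite[Thms.~1.1 and~1.3]{CRT} proved it when $K$ is timelike outside the black holes and there is a slice with compact interior which meets the horizon in a closed surface. They also treated maximal slices with finitely many weakly cylindrical ends~\cite[Thm.~1.2]{CRT}. Related results for initial data are in~\cite{KW,Ra}. Most recently, Hirsch and Zhang~\cite{HZ} classified the initial data with mass equal to charge, in a class of complete data whose ends are asymptotically flat or cylindrical, and obtained the standard spacetimes. See also~\cite{CN} for static solutions and~\cite{HKWX} for axisymmetric ones.

Those hypotheses say more than that no singularity is visible. The usual expression of the latter is that the domain of outer communications is globally hyperbolic. This condition allows infinitely many black holes and puts no regularity on the horizon. It also leaves open whether $K$ has null orbits outside the black holes, a possibility pointed out in~\cite[Sec.~1]{CRT}. Charged matter raises a further question. It is discussed in~\cite[Secs.~2.1 and~6]{CRT}, and in the first of these sections staticity with electrically charged matter is stated as an expectation.

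We prove the conjecture assuming only global hyperbolicity, asymptotic flatness, completeness of $K$, and the null energy condition for the matter. The problem has a parallel in the work of Carmona Jim\'enez~\cite{CJ} on generalized imaginary $\mathrm{Spin}^c$-Killing spinors. There, completeness is imposed on the normalized Dirac current instead of the metric, the cases are separated by the invariant $q_\psi=|\psi|^4-|V|^2$, and the metric divided by the squared length of the current is shown to be a product. In our setting $q_\psi=-\bg(K,K)$, and the conjecture says exactly that $q_\psi^{-1}\bg$ is a product. Two difficulties are new: $q_\psi$ is not constant, and the current is not closed.

Theorem~\ref{thm:timelike} deals with the first one. It shows that $q_\psi$ is positive everywhere, and that Tod's coordinates identify the space of orbits with the complement of a compact set $S\subset\R^3$ of zero capacity. The main observation is that, in these coordinates, the Raychaudhuri equation becomes the differential inequality behind Nehari's univalence criterion~\cite{Ne}, in its version for curves~\cite{CG}. For static metrics, the conclusion is a case of the theorem of Schoen and Yau on developing maps~\cite{SY}.

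Theorem~\ref{thm:main} deals with the second one. It shows that, after a duality rotation,
\[
 \bg=-H^{-2}dt^2+H^2\delta\quad\text{on }\R\times(\R^3\smallsetminus S),\qquad H(x)=1+\int\frac{d\nu(y)}{|x-y|},
\]
for a non-negative measure $\nu$, and that $S$ has Hausdorff dimension at most $1/2$. This bound is sharp. We adapt the integral identity of Sudarsky and Wald~\cite{SW}, which requires a maximal slice with controlled ends. In place of such a slice we use, for each cut-off function $\chi$, a slice that maximizes the volume weighted by $\chi$. Testing the identity with $\chi^2$ then cancels the terms that could not be estimated.

Section~\ref{sec:prelim} fixes conventions and lists the results we quote. Section~\ref{sec:examples} describes the class of spacetimes and gives examples. Section~\ref{sec:current} studies light rays and null orbits, and Section~\ref{sec:static} proves staticity and the classification.

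\section{Preliminaries}\label{sec:prelim}

Let $(\mathcal M,\bg)$ be a smooth, oriented and time-oriented spin spacetime of signature $(-,+,+,+)$, with Levi-Civita connection $\bn$. Let $\bF$ be a real $2$-form. In a positive orthonormal frame $(n,e_1,e_2,e_3)$ with $n$ future directed, put $E_j=\bF(e_j,n)$ and $B_1=\bF(e_2,e_3)$ cyclically, and set $F=E+iB$. The energy-momentum tensor $T^{\bF}$ of $\bF$ satisfies
\begin{equation}\label{eq:TF}
 8\pi T^{\bF}(\ell,\ell)=2|\ell\lrcorner\bF|^2,\qquad 8\pi T^{\bF}(n,X)=-2\langle E\times B,X\rangle,
\end{equation}
for $\ell$ null and $X\perp n$. On a spacelike hypersurface, $n$ is the future unit normal, $g$ is the induced metric, and $k(X,Y)=\bg(\bn_Xn,Y)$.

\subsection{Supercovariantly constant spinors}

Let $\tau_j$ be the Pauli matrices and $\tau(Y)=\sum Y^j\tau_j$. For $X=X^0n+\vec X$, set $\hat X=X^0+\tau(\vec X)$ and $\check X=X^0-\tau(\vec X)$. We write a Dirac spinor as a pair of Weyl spinors, which form the columns of a matrix:
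\[
 \psi=\begin{pmatrix}a_1&b_1\\a_2&b_2\end{pmatrix},\qquad
 \tilde\psi:=(\adj\psi)^*=\begin{pmatrix}\bar b_2&-\bar a_2\\-\bar b_1&\bar a_1\end{pmatrix}.
\]
A change of frame $\Lambda\in\mathrm{SL}(2,\C)$ acts by $\psi\mapsto\Lambda\psi$, $\hat X\mapsto\Lambda\hat X\Lambda^*$ and $\tau(F)\mapsto\Lambda\tau(F)\Lambda^{-1}$.

\begin{definition}
A nowhere-vanishing spinor field $\psi$ is \emph{supercovariantly constant} if
\begin{equation}\label{eq:scc}
 \bn_X\psi=\tfrac12\,\tau(F)\hat X\tilde\psi\qquad\text{for all }X.
\end{equation}
Its \emph{Dirac current} $K$, the function $f$, and the $\R^3$-valued $1$-form $\theta$ are given by
\begin{equation}\label{eq:bilinears}
 \hat K=\psi\psi^*,\qquad f=\det\psi,\qquad -\psi^*\check X\psi=\bg(K,X)+\tau(\theta(X)).
\end{equation}
\end{definition}

Equation~\eqref{eq:scc} is invariant under the \emph{duality rotations} $(\psi,F)\mapsto(e^{ic}\psi,e^{2ic}F)$, $c\in\R$. Up to such a rotation, it is the system~\cite[(2.10)--(2.11)]{CRT}. It is also invariant under right multiplication of $\psi$ by a constant element of $\mathrm{SU}(2)$, which fixes $K$ and $f$ and rotates $\theta$.

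Along a spacelike hypersurface we write $K=Nn+V$. Then $N=\frac12\tr\psi\psi^*=|\psi|^2$, and
\[
 q_\psi:=|\psi|^4-|V|^2=-\bg(K,K)=|f|^2 .
\]
In particular $K$ is causal, future directed and nowhere zero. The next identities are essentially those of~\cite{To}. We need them also where $f=0$, so we include the proof.

\begin{lemma}\label{lem:identities}
The field $K$ is Killing, the form $\theta$ is closed, $K(f)=0$ and $\theta(K)=0$. For every vector $X$ and every null vector $\ell$,
\begin{align}
 |\theta(X)|^2&=|f|^2\bg(X,X)+\bg(K,X)^2,\label{eq:theta}\\
 |(\bn_\ell\theta)(\ell)|&=2\,|\ell\lrcorner\bF|\,|\bg(K,\ell)|.\label{eq:hess}
\end{align}
On a spacelike hypersurface,
\begin{equation}\label{eq:slice}
 \theta^1\wedge\theta^2\wedge\theta^3=N|f|^2\vol_g,\quad \nabla^gf=NF-iV\times F,\quad \curl_gV=-2\im(\bar fF).
\end{equation}
\end{lemma}

\begin{proof}
Taking determinants in~\eqref{eq:bilinears} gives~\eqref{eq:theta}. This implies $\theta(K)=0$, and the first identity of~\eqref{eq:slice} up to sign. The sign is correct for $\psi=1$, hence on the connected group $\mathrm{GL}(2,\C)$.

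Since $\tilde\psi\psi^*=\bar f$ and $\tilde\psi\tilde\psi^*=\check K$, equation~\eqref{eq:scc} gives
\[
 \bn_X\hat K=\tfrac12\bar f\,\tau(F)\hat X+\mathrm{h.c.},\qquad X(f)=\tfrac12\tr\bigl(\tau(F)\hat X\check K\bigr).
\]
Writing $\bar fF=W+iW'$, the first formula becomes
\[
 \bn_XK=\langle W,\vec X\rangle n+X^0W+\vec X\times W'.
\]
So $\bn K$ is skew and $\curl_gV=-2W'$. The second formula gives $K(f)=0$ and the expression for $\nabla^gf$.

Next, $\tau((\bn_X\theta)(Y))$ is the trace-free part of $-\frac12\psi^*A\tilde\psi+\mathrm{h.c.}$, where $A=\check Y\tau(F)\hat X$. Exchanging $X$ and $Y$ replaces $A$ by $-\adj A$. Both $A+\adj A$ and $\psi^*\tilde\psi$ are scalar, so $d\theta=0$. For $X=Y=\ell=n+e_3$ we find
\[
 \tfrac12\psi^*A\tilde\psi=2(F_1+iF_2)\begin{pmatrix}\bar a_2\\ \bar b_2\end{pmatrix}\begin{pmatrix}\bar b_2&-\bar a_2\end{pmatrix}.
\]
The matrix product on the right is nilpotent, of norm $|a_2|^2+|b_2|^2=-\bg(K,\ell)$. As $|F_1+iF_2|=|\ell\lrcorner\bF|$, this proves~\eqref{eq:hess}.
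\end{proof}

On a simply connected region we write $\theta=dx$ with $x$ valued in $\R^3$. Where $f\neq0$, the map $x$ is a local chart on the space of orbits of $K$. The symbols $\nabla$, $\dv$, $\curl$, $\Delta$ and $\star$, without further decoration, refer to the Euclidean metric $\delta$ in this chart. Here $\Delta=\dv\nabla$.

\begin{proposition}[{Tod~\cite{To}; see~\cite[Sec.~2.1]{CRT}}]\label{prop:tod}
Where $f\neq0$, let $H=1/f$ and $\rho=|H|$, and let $t$ be a function with $K(t)=1$. Then
\begin{equation}\label{eq:metric}
 \bg=-\rho^{-2}(dt-\omega)^2+\rho^2\delta,
\end{equation}
where $\omega$ is a $1$-form on the space of orbits with $d\omega=2\im(\bar H\star dH)$. There is a real function $\mu$ such that $\Delta H=-\mu H$ and the Einstein tensor equals $8\pi T^{\bF}+2\mu K^\flat\otimes K^\flat$.
\end{proposition}

\subsection{Graphs in stationary spacetimes}

Consider a metric of the form~\eqref{eq:metric}, where $\delta$ may now be any Riemannian metric, and let $K=\partial_t$. To a function $w$ on the base we associate
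\[
 v=\rho^{-2}(\omega-dw),
\]
viewed as a $1$-form or, through $\delta$, as a vector field. The graph $\{t=w\}$ is spacelike exactly when $|v|<1$. In that case $g=\rho^2(\delta-v\otimes v)$ and $g(V,\cdot)=v$, so
\begin{equation}\label{eq:graph}
 N=\frac1{\rho\sqrt{1-|v|^2}},\qquad V=N^2v,\qquad |V|_g=N|v|,\qquad \vol_g=\frac{\rho^2}{N}\,\vol_\delta .
\end{equation}
We call $w$ \emph{admissible} if it is locally Lipschitz and $|v|\le1$ almost everywhere. Maxima and minima of admissible functions are admissible.

\subsection{Tools from causality and analysis}

We use the following classical results.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} A globally hyperbolic spacetime has a smooth spacelike Cauchy surface, which every inextendible causal curve meets exactly once~\cite{BS}. The sets $J^\pm(p)$ are closed and meet Cauchy surfaces in compact sets. Every point of $J^+(p)\smallsetminus I^+(p)$ is the endpoint of a null geodesic from $p$ without interior conjugate points~\cite{HE}. A product $-dt^2+h$ is globally hyperbolic if and only if $h$ is complete; see~\cite{CJS}.
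\item\label{B} (Similarity principle~\cite{Ve}.) If $\phi$ is smooth near $0\in\C$ and $|\bar\partial\phi|\le C|\phi|$, then near $0$ it is the product of a holomorphic function and a continuous function without zeros.
\item\label{C} (Div--curl estimate~\cite{CLMS}.) If $\phi\in W^{1,2}(\R^3)$, $Y\in L^2(\R^3,\R^3)$ is divergence-free, and $b\in L^\infty(\R^3)$, then $|\int b\,\langle\nabla\phi,Y\rangle|\le C\|b\|_{\mathrm{BMO}}\|\nabla\phi\|_2\|Y\|_2$.
\item\label{D} A positive superharmonic function on the complement of a compact set of zero Newtonian capacity extends superharmonically to $\R^3$. The extension is a constant plus the Newtonian potential of a non-negative measure~\cite[Chs.~4 and~5]{AG}.
\end{enumerate}

\section{Motivation and examples}\label{sec:examples}

\subsection{Domains of outer communications}

Suppose that $K$ is complete. An \emph{asymptotically flat end} is a spacelike hypersurface $\Sext$, diffeomorphic to the exterior of a ball in $\R^3$ and meeting each orbit at most once, on which $K$ is timelike, $\bg(K,K)\to-1$, and
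\[
 |g_{ij}-\delta_{ij}|+r\bigl(|\partial g_{ij}|+|k|+|E|+|B|\bigr)\le Cr^{-\alpha}\qquad\text{for some }\alpha\in(\tfrac12,1].
\]
Let $\Mext\cong\R\times\Sext$ be the union of the orbits through $\Sext$. The \emph{domain of outer communications} is
\[
 \cD=I^+(\Mext)\cap I^-(\Mext).
\]
It is open, connected and invariant under the flow of $K$. Since $K$ is timelike on the connected set $\Mext$, every orbit in $\Mext$ enters the future of every point of $\Mext$. Therefore
\begin{equation}\label{eq:reach}
 \text{every orbit in $\cD$ meets $I^+(p)$ and $I^-(p)$, for every $p\in\cD$.}
\end{equation}

In an asymptotic frame, \eqref{eq:scc} gives $|\partial\psi|\le Cr^{-1-\alpha}|\psi|$. Hence $\psi=\psi_\infty+O(r^{-\alpha})$, where $\psi_\infty$ is constant and $|\det\psi_\infty|=1$. We fix the duality rotation so that $f\to1$. The form $dx$ tends to a constant invertible matrix. After shrinking $\Sext$, which does not change $\cD$, we may thus assume that $x$ maps it diffeomorphically onto $\{|x|>R_0\}$.

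\subsection{Two examples}

The first example shows that global hyperbolicity permits more than the standard solutions.

\begin{example}\label{ex:cantor}
Let $S\subset\R^3$ be compact with connected complement. Let $\nu$ be a finite measure on $S$ with $\nu(B_r(a))\ge c(a)\sqrt r$ for all $a\in S$ and $r\le1$, where $c(a)>0$. Put $H=1+\int|x-y|^{-1}d\nu(y)$. The corresponding Majumdar--Papapetrou metric on $\R\times(\R^3\smallsetminus S)$ is electrovacuum, asymptotically flat, and conformal to $-dt^2+H^4\delta$.

Since $H\ge1$, a curve of finite length for $H^4\delta$ converges in $\R^3$. Its limit cannot be a point $a\in S$, because $H^2\ge c'(a)/|x-a|$ near $a$. So $H^4\delta$ is complete and the spacetime is globally hyperbolic. One may take for $S$ any countable compact set, or a self-similar Cantor set of dimension at most $1/2$.
\end{example}

The second one shows that no local argument can make $q_\psi$ positive.

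\begin{example}\label{ex:wave}
Take $x^1+ix^2=z^2$, $H=1/\bar z$ and $\omega=|z|^{-2}dx^3$ in Proposition~\ref{prop:tod}. Then
\[
 \bg=-|z|^2dt^2+2\,dt\,dx^3+4|dz|^2
\]
is the plane wave of~\cite{KG}, which is smooth across $z=0$. There $K$ is null and the map $x$ branches.
\end{example}

\section{On the Dirac current in a globally hyperbolic domain}\label{sec:current}

The rest of the paper takes place under one standing hypothesis.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $(\mathcal M,\bg,\bF)$ carries a supercovariantly constant spinor with complete Dirac current. It has an asymptotically flat end whose domain of outer communications $\cD$ is globally hyperbolic. Moreover, $\Ric(\ell,\ell)\ge 2|\ell\lrcorner\bF|^2$ for every null vector $\ell$.
\end{enumerate}
The last condition is the null energy condition for the matter other than $\bF$. It holds in electrovacuum, and it gives $\mu\ge0$.

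Fix a smooth spacelike Cauchy surface $M$ of $\cD$. The orbits of $K$ are inextendible causal curves. Hence $\cD=\R\times M$ with $K=\partial_t$, and every level set of $t$ is a Cauchy surface. The same holds on the universal cover $\widetilde\cD$, where $x$ is globally defined. We put $U=\{f\ne0\}\subset M$. We shall show in turn that:
\begin{enumerate}
\item the images under $x$ of achronal light rays cannot wind much (Lemma~\ref{lem:nehari});
\item $\cD$ is simply connected and $x$ is bounded away from the end (Lemma~\ref{lem:far});
\item $x$ is injective on $U$ (Lemma~\ref{lem:volume} and Proposition~\ref{prop:injective});
\item $U=M$ (Lemma~\ref{lem:zeros} and Theorem~\ref{thm:timelike}).
\end{enumerate}

\subsection{When the Dirac current is timelike}

Let $p\in\widetilde\cD$ with $f(p)\neq0$. A \emph{ray} from $p$ is a future null geodesic $\gamma\colon[0,s_1]\to\widetilde\cD$ which starts at $p$ and does not enter $I^+(p)$. We normalize the conserved quantity $\bg(K,\dot\gamma)$ to be $-1$. By~\eqref{eq:theta} and~\eqref{eq:hess}, the curve $c=x\circ\gamma$ has unit speed and curvature $\kappa=2|\dot\gamma\lrcorner\bF|$. This is true even where $f=0$.

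Let $y^2$ be the area element of the light cone of $p$ along $\gamma$, normalized by $y(0)=0$ and $y'(0)=1$. It is positive on $(0,s_1)$. The Raychaudhuri equation and~\ref{H1} give
\begin{equation}\label{eq:ray}
 y''\le-\tfrac12\Ric(\dot\gamma,\dot\gamma)\,y\le-\tfrac14\kappa^2y .
\end{equation}
The function $\frac12\kappa^2$ is Ahlfors' Schwarzian derivative of $c$. The next lemma is a quantitative form of the argument of Chuaqui and Gevirtz~\cite{CG}.

\begin{lemma}\label{lem:nehari}
Under~\ref{H1}, every ray satisfies $y\le|c-c(0)|$ and
\begin{equation}\label{eq:length}
 \int_0^{s_1}\frac{R\,ds}{R^2+|c(s)-o|^2}\le\pi\qquad\text{for all }o\in\R^3,\ R>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=(R^2+|c-o|^2)^{1/2}$, and let $h$ be the length of the component of $c-o$ orthogonal to $\dot c$. Then $1-Z'^2=(R^2+h^2)/Z^2$. Differentiating $Z^2$ twice, we get
\[
 ZZ''\ge\frac{R^2+h^2}{Z^2}-\kappa h\ge\frac{R^2}{Z^2}-\frac{\kappa^2Z^2}{4}.
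\]
Let $\eta=y/Z$, and use the parameter $\sigma=\int_0^sRZ^{-2}$. By~\eqref{eq:ray},
\[
 \eta_{\sigma\sigma}=\frac{Z^2}{R^2}\,(y''Z-yZ'')\le-\eta,\qquad \eta(0)=0,\qquad \eta_\sigma(0)=\frac{Z(0)}R .
\]
Thus $\eta_\sigma\sin\sigma-\eta\cos\sigma\le0$ for $\sigma\le\pi$, and so $\eta\le\eta_\sigma(0)\sin\sigma$ there. Since $\eta>0$ in the interior of the ray, $\sigma$ cannot exceed $\pi$. This is~\eqref{eq:length}. For $o=c(0)$ we obtain $y\le Z$, and we let $R\to0$.
\end{proof}

\begin{lemma}\label{lem:far}
Under~\ref{H1}, $\cD$ is simply connected and $x$ is bounded on $\cD\smallsetminus\Mext$.
\end{lemma}

\begin{proof}
Let $\cE\subset\widetilde\cD$ be a lift of $\Mext$. We claim that $x$ is bounded on $I^+(\cE)\smallsetminus\cE$. Inside $\cE$, rays satisfy $\kappa\le C|c|^{-1-\alpha}$. Take $R_1>R_0$ large. Then $(|c|^2)''\ge1$ on the part of a ray that lies in $\cE\cap\{|x|\ge R_1\}$.

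Suppose that $z\in I^+(\cE)\smallsetminus\cE$ has $L=|x(z)|\gg R_1$. Choose $p\in\cE$ with $x(p)=2x(z)$. The orbit of $z$ meets $I^+(p)$, and by~\ref{A} its first point in $J^+(p)$ is the endpoint of a ray. This ray leaves $\cE$, so there is a first $s_0$ with $|c(s_0)|=R_1$. On $[0,s_0]$ we have $|c(s)|^2\ge R_1^2+\frac12(s_0-s)^2$. Hence
\[
 L\le s_0\le3L,\qquad \int_0^{s_0}\kappa\,ds\le CR_1^{-\alpha}.
\]
This arc is therefore close to its chord, and $c(s_0/2)$ lies within $b=CLR_1^{-\alpha}+R_1$ of $x(z)$. The rest of $c$ has length at least $L-R_1$ and ends at $x(z)$. With $o=x(z)$ and $R=L/100$, inequality~\eqref{eq:length} gives
\[
 \pi\ge2\int_0^{L/2}\frac{R\,ds}{R^2+(b+s)^2}+\int_0^{L-R_1}\frac{R\,ds}{R^2+s^2}.
\]
As $b/L\to0$, the right-hand side tends to $2\arctan50+\arctan100>\pi$. Taking first $R_1$ and then $L$ large, we reach a contradiction. This proves the claim.

We finish with the covering argument of topological censorship~\cite{CW,Ga}. A second lift that met $I^+(\cE)$ would be contained in it, which the claim forbids. Every point of $\widetilde\cD$ lies in the future of some lift and in the past of some lift, and these lifts must then coincide. So the open sets $I^+(\cE)\cap I^-(\cE)$ form a partition of $\widetilde\cD$. By connectedness there is only one lift, and $\widetilde\cD=\cD$.
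\end{proof}

We may now regard $x$ as a map $M\to\R^3$. We give $U$ the flat metric $x^*\delta$ and write $dx$ for its volume element. For $p\in U$, identified with $(0,p)\in\cD$, define the \emph{arrival time}
\[
 u(z)=\min\{t:(t,z)\in J^+(p)\},\qquad z\in M .
\]
It is finite by~\eqref{eq:reach}, and it is non-negative. When $K$ is timelike everywhere, it is the Fermat distance from $p$; see~\cite{CJS}.

\begin{lemma}\label{lem:volume}
Under~\ref{H1}, the function $u$ is proper and locally Lipschitz. For all $R,T>0$,
\begin{align}
 \int_{U\cap\{|x-x(p)|\le R\}}\rho^2\,dx&\le8\pi^2R^3\rho(p)^2,\label{eq:A1}\\
 \int_{U\cap\{u\le T\}}\frac{|\nabla u|^2}{|x-x(p)|^2}\,dx&\le8\pi T\rho(p)^2 .\label{eq:cap}
\end{align}
\end{lemma}

\begin{proof}
The set $\{u\le T\}$ is the projection of $J^+(p)\cap\{t=T\}$, so it is compact. In particular $u$ is lower semicontinuous.

For $z\neq p$, the point $(u(z),z)$ is the endpoint of a ray, with final tangent $\ell$. Near this endpoint, the light cone of a slightly earlier point of the ray is a smooth hypersurface contained in $J^+(p)$. It is transverse to $K$ because $\bg(K,\ell)=-1$. So it is the graph of a smooth function which touches $u$ from above at $z$, with differential $\bg(\ell,\cdot)$. Each null geodesic from $p$ crosses $\{t=T\}$ at a parameter that depends continuously on its direction. Hence the vectors $\ell$ range over a relatively compact set when $u\le T$. It follows that $u$ is continuous and locally Lipschitz away from $p$. On $U$, which contains $p$, the form~\eqref{eq:metric} of the metric shows directly that $u$ is admissible.

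For $e\in S^2$, let $\gamma_e$ be the normalized null geodesic from $p$ with $\dot c(0)=e$. Let $s_e$ be the supremum of the parameters up to which it is a ray. The Jacobi fields of this family are orthogonal to $\dot\gamma_e$, and after adding multiples of $\dot\gamma_e$ they are orthogonal to $K$. By~\eqref{eq:theta}, the Jacobian of $(e,s)\mapsto x(\gamma_e(s))$ is thus $|f|^2$ times the area element of the cone. As it is asymptotic to $s^2$ at $s=0$, it equals $|f|^2\rho(p)^2y^2$. Rays reach every orbit. So for every Borel function $h\ge0$ on $M$ that vanishes outside $U$,
\[
 \int_Uh\rho^2\,dx\le\rho(p)^2\int_{S^2}\int_0^{s_e}h\,y^2\,ds\,de .
\]

By Lemma~\ref{lem:nehari}, a ray has length at most $2\pi R$ inside $\{|x-x(p)|\le R\}$, and $y\le R$ there. This gives~\eqref{eq:A1}.

Now let $u$ be differentiable at a point of $U$ reached by a ray, and let $v=\rho^{-2}\omega$. Along the ray, $\dot u=\dot t=\rho^2(1+\langle v,\dot c\rangle)$. Since $|du-\omega|\le\rho^2$, this forces $\nabla u=\rho^2(\dot c+v)$. Therefore $|\nabla u|^2\le2\rho^2\dot t$. Take $h=\rho^{-2}|\nabla u|^2|x-x(p)|^{-2}$ at such points of $\{u\le T\}$, and $h=0$ elsewhere. Then $hy^2\le2\dot t$, and~\eqref{eq:cap} follows.
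\end{proof}

\begin{proposition}\label{prop:injective}
Under~\ref{H1}, the map $x$ is injective on $U$, and $x(U)$ has full measure in $\R^3$.
\end{proposition}

\begin{proof}
The functions $\chi_T=\max(1-u/T,0)$ are Lipschitz, have compact support, and increase to $1$ as $T\to\infty$. For $b\in\R^3$, put
\[
 m_T(b)=\sum_{z\in U,\ x(z)=b}\chi_T(z)^2,\qquad e_T(b)=\sum_{z\in U,\ x(z)=b}|\nabla\chi_T(z)|^2 .
\]
Then $m_T\in L^1(\R^3)$, and $e_T\to0$ in $L^1_{\mathrm{loc}}$ by~\eqref{eq:cap}.

Let $\beta$ be a smooth compactly supported $2$-form on $\R^3$. By Lemma~\ref{lem:identities}, $x$ preserves orientation on $U$ and has rank one off $U$. So $x^*\beta$ and $x^*d\beta$ vanish off $U$. Stokes' theorem on $M$ gives
\[
 \Bigl|\int_{\R^3}m_T\,d\beta\Bigr|=\Bigl|\int_M2\chi_T\,d\chi_T\wedge x^*\beta\Bigr|\le2\int_{\R^3}\sqrt{m_Te_T}\,|\beta| .
\]
Thus $m_T\in W^{1,1}_{\mathrm{loc}}$ and $|\nabla m_T|\le2\sqrt{m_Te_T}$. Consequently $\nabla\min(m_T,2)\to0$ in $L^2_{\mathrm{loc}}$.

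Let $m(b)$ be the number of preimages of $b$ in $U$. We have shown that $\min(m,2)$ is constant almost everywhere. By Lemma~\ref{lem:far}, $m(b)=1$ for large $|b|$, so $m=1$ almost everywhere. Since $x|_U$ is a local diffeomorphism, it is injective.
\end{proof}

\subsection{When the Dirac current is null}

Near a point where $q_\psi=0$, we study $\psi$ along a surface orthogonal to $V$ at that point. Either the whole surface consists of such points, or $x$ branches as in Example~\ref{ex:wave}.

\begin{lemma}\label{lem:zeros}
Under~\ref{H1}, let $z\in M$ with $f(z)=0$. Near $z$, the fibre $x^{-1}(x(z))$ is a smooth surface on which $f$ vanishes.
\end{lemma}

\begin{proof}
The matrix $\psi(z)$ has rank one. After right multiplication by an element of $\mathrm{SU}(2)$, its second column is zero. Then $dx^3=g(V,\cdot)\ne0$ at $z$. Let $P$ be the level surface of $x^3$ through $z$. Along $P$, choose the frame so that $e_3$ is the unit vector in the direction of $\nabla^gx^3$. Then $b_1=b_2=a_2=0$ and $a_1\neq0$ at $z$.

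Put $\eta=e^1+ie^2$ and $\zeta=x^1+ix^2$. On $TP$, formula~\eqref{eq:bilinears} reads
\[
 0=dx^3=\re\bigl((a_1\bar a_2-b_1\bar b_2)\eta\bigr),\qquad d\zeta=a_1\bar b_2\,\eta+\bar b_1a_2\,\bar\eta .
\]
The first equation gives $a_2=\bar b_1b_2/\bar a_1$, and so $f=b_2(|a_1|^2-|b_1|^2)/\bar a_1$. Hence, on $P$ near $z$,
\begin{equation}\label{eq:dzeta}
 d\zeta=\frac{a_1^2\,\bar f\,\eta+\bar b_1^2\,f\,\bar\eta}{|a_1|^2-|b_1|^2}.
\end{equation}
Moreover $a_2$ and $b_2$ are $O(|f|)$, so $V=Ne_3+O(|f|)$. By~\eqref{eq:slice}, $(e_1-ie_2)f=O(|f|)$. Let $\xi$ be an isothermal coordinate on $P$, centred at $z$, with $d\xi$ proportional to $\eta$. Then $|\partial_{\bar\xi}\bar f|\le C|\bar f|$.

Suppose that $f|_P$ does not vanish identically near $z$. By~\ref{B}, $\bar f=c_0\xi^j(1+o(1))$ with $c_0\neq0$ and $j\ge1$. Since $b_1(z)=0$, equation~\eqref{eq:dzeta} gives $\zeta-\zeta(z)=c_1\xi^{j+1}(1+o(1))$ with $c_1\ne0$. A small circle $|\xi|=\varepsilon$ lies in $U$, and its image under $\zeta$ winds $j+1\geq2$ times around $\zeta(z)$. So $x$ is not injective on this circle, against Proposition~\ref{prop:injective}.

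Therefore $f=0$ on $P$ near $z$, and $\zeta$ is constant there by~\eqref{eq:dzeta}.
\end{proof}

\begin{theorem}\label{thm:timelike}
Under~\ref{H1}, the Dirac current is timelike on $\cD$. The map $x$ is a diffeomorphism from $M$ onto $\Omega=\R^3\smallsetminus S$, where $S$ is compact and has zero Newtonian capacity. Moreover, there is a universal constant $C$ such that every ball $B\subset\R^3$ satisfies
\begin{equation}\label{eq:A1b}
 \int_B\rho^2\,dx\le C\,|B|\,\inf_{B\cap\Omega}\rho^2 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $f(z)=0$. Let $P$ be the component of $z$ in $x^{-1}(x(z))\cap\{f=0\}$. By Lemma~\ref{lem:zeros}, $P$ is an embedded surface, closed in $M$. As $M$ is simply connected, $P$ separates it into two components.

By~\eqref{eq:theta}, the tangent spaces of $\R\times P$ are $K^\perp$. Future timelike curves satisfy $\bg(K,\dot\gamma)<0$, so they all cross $\R\times P$ in the same direction. This contradicts~\eqref{eq:reach}. Hence $U=M$.

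By Proposition~\ref{prop:injective}, $x$ is a diffeomorphism onto an open set $\Omega$ of full measure, which contains $\{|x|>R_0\}$. Let $\varphi$ be a test function equal to $1$ near $S$. Then $\varphi(1-\chi_T)$ also equals $1$ near $S$, and its Dirichlet energy tends to zero by~\eqref{eq:cap}. So $S$ has zero capacity. Finally, \eqref{eq:A1b} follows from~\eqref{eq:A1}.
\end{proof}

\section{Staticity and classification}\label{sec:static}

We identify $M$ with $\Omega$. Since $\Omega$ is simply connected, we can write $H=e^{\lambda+i\vartheta}$, with $\vartheta\to0$ at infinity. Our task is to prove that $\vartheta=0$. By Proposition~\ref{prop:tod}, the field $v$ of any graph satisfies
\begin{equation}\label{eq:system}
 \curl v=2(\nabla\vartheta+v\times\nabla\lambda),\quad
 \Delta\lambda=|\nabla\vartheta|^2-|\nabla\lambda|^2-\mu,\quad
 \Delta\vartheta=-\langle\nabla\lambda,\curl v\rangle .
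\end{equation}
By the last equation, it is enough to control $\nabla\vartheta$ near $S$ and to find graphs for which $\curl v$ is small.

As $S$ has zero capacity, there are smooth functions $\chi_j\colon\R^3\to[0,1]$ which vanish near $S$, equal $1$ outside the $1/j$-neighbourhood of $S$, and satisfy $\|\nabla\chi_j\|_2\to0$. Inserting them in test functions, one sees that an $L^2_{\mathrm{loc}}(\R^3)$ field which is divergence-free or curl-free in $\Omega$ is so in $\R^3$. Likewise, a bounded, locally Lipschitz function on $\Omega$ with gradient in $L^p_{\mathrm{loc}}(\R^3)$, $p\in\{1,2\}$, belongs to $W^{1,p}_{\mathrm{loc}}(\R^3)$.

\subsection{The energy of the phase}

\begin{proposition}\label{prop:energy}
Under~\ref{H1}, $\nabla\vartheta\in L^2(\R^3)$.
\end{proposition}

\begin{proof}
Take $v=\rho^{-2}\omega$, which is smooth on $\Omega$ with $|v|<1$. Put
\[
 Y=\nabla\lambda-v\times\nabla\vartheta,\qquad
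 Q=|\nabla\lambda|^2+|\nabla\vartheta|^2-2\langle v,\nabla\vartheta\times\nabla\lambda\rangle .
\]
From~\eqref{eq:system} and $|v|<1$ we get
\[
 \dv Y=-Q-\mu,\qquad |Y|^2\le Q,\qquad |\curl v|^2\le4Q,\qquad |\nabla\vartheta|\le|\nabla\lambda|+\sqrt Q .
\]
Since $\mu\ge0$, the first two relations give $\int\varphi^2Q\le4\int|\nabla\varphi|^2$ for $\varphi\in C_c^\infty(\Omega)$. Using the $\chi_j$, this extends to $\varphi\in C_c^\infty(\R^3)$. In particular, $Y$ and $\curl v$ belong to $L^2_{\mathrm{loc}}(\R^3)$.

We next bound the mean oscillation of $\vartheta$. We have $|\nabla\vartheta|^2\le2|\nabla\lambda|^2+2Q$, and hence
\[
 \dv(\rho^{-2}\nabla\lambda)\le\rho^{-2}\bigl(2Q-|\nabla\lambda|^2\bigr).
\]
Testing with $\varphi^2$ yields $\int\varphi^2\rho^{-2}|\nabla\lambda|^2\le4\int\rho^{-2}(\varphi^2Q+|\nabla\varphi|^2)$. Let $B$ be a ball of radius $R$, and let $\rho_B=\inf_{2B\cap\Omega}\rho$, which is positive by~\eqref{eq:A1b}. Take for $\varphi$ a standard cut-off function of $B$ multiplied by $\chi_j$, and let $j\to\infty$. We obtain
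\begin{equation}\label{eq:weighted}
 \int_B\rho^{-2}\bigl(|\nabla\lambda|^2+|\nabla\vartheta|^2\bigr)\le CR\rho_B^{-2}.
\end{equation}
By~\eqref{eq:A1b} and the Cauchy--Schwarz inequality, $\int_B|\nabla\vartheta|\le CR^2$. The Poincar\'e inequality now shows that the truncations $\vartheta_l=\max(-l,\min(\vartheta,l))$ are bounded in $\mathrm{BMO}(\R^3)$, uniformly in $l$.

Fix a ball $B$ whose interior contains $S$, a number $L_0>\sup_{\R^3\smallsetminus B}\lambda$, and a test function $\varphi$ equal to $1$ on $B$. For $L>L_0$, let $\lambda_L=\min(\max(\lambda,L_0),L)-L_0$. It is supported in $B$, and it lies in $W^{1,2}(\R^3)$ by~\eqref{eq:weighted}. The same estimate shows that $\nabla\vartheta$ is square integrable on $B\cap\{\lambda<L\}$. The field $\curl(\varphi v)$ is in $L^2(\R^3)$ and is divergence-free. We integrate by parts, with the help of the $\chi_j$, and apply~\ref{C}:
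\[
 \int\langle v\times\nabla\vartheta_l,\nabla\lambda_L\rangle=\int\vartheta_l\,\langle\nabla\lambda_L,\curl(\varphi v)\rangle\le C\|\nabla\lambda_L\|_2 .
\]
Here $C$ is independent of $l$ and $L$. Letting $l\to\infty$,
\[
 \|\nabla\lambda_L\|_2^2=\int\langle Y+v\times\nabla\vartheta,\nabla\lambda_L\rangle\le C\|\nabla\lambda_L\|_2 .
\]
Letting $L\to\infty$, and using~\eqref{eq:weighted} on $\{\lambda\le L_0\}$, we find $\nabla\lambda\in L^2(B)$. Hence $\nabla\vartheta\in L^2(B)$. Near infinity, $\nabla\vartheta=O(|x|^{-1-\alpha})$ by~\eqref{eq:slice}.
\end{proof}

\subsection{Weighted maximal slices}

We first work on a closed manifold. The gradient estimate below follows the method of Bartnik~\cite{Ba} and Gerhardt~\cite{Ge}. What matters for us is that it does not depend on a positive lower bound for the weight.

\begin{lemma}\label{lem:maximal}
Let $\Sigma$ be a closed connected $3$-manifold, and let $\bg$ be a metric of the form~\eqref{eq:metric} on $\R\times\Sigma$ with $|\omega|<\rho^2$. For every smooth function $m>0$ on $\Sigma$ there is a smooth spacelike graph with
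\begin{equation}\label{eq:EL}
 \dv_\delta(mN\rho^2v)=0 .
\end{equation}
It maximizes $\int m\rho^3\sqrt{1-|v|^2}\,\vol_\delta$ among admissible functions. It satisfies $mN\le C$, where $C$ depends only on $\bg$ and an upper bound for $\|m\|_{C^2}$. Moreover,
\begin{equation}\label{eq:SW}
 0\le\int_\Sigma m^2\,\Ric(n,V)\,\vol_g+\frac12\int_\Sigma|v|^2|\nabla m|^2\,\vol_\delta .
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:EL} is the Euler--Lagrange equation of the stated functional, which is concave. So solutions are maximizers. Put $\phi=\log m$ and $W=\bn_nK$, which is tangent to the graph. The Killing and Codazzi equations give
\begin{equation}\label{eq:KC}
\begin{gathered}
 \nabla^gN=W-kV,\qquad \mathcal L_Vg=-2Nk,\\
 \dv_gW=\Ric(K,n),\qquad \dv_gk-d\tr k=\Ric(n,\cdot).
\end{gathered}
\end{equation}
By~\eqref{eq:graph}, equation~\eqref{eq:EL} says that $\dv_g(mV)=0$. Equivalently,
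\begin{equation}\label{eq:trk}
 N\tr k=V(\phi),\qquad\text{or}\qquad \tr k=-n(\phi).
\end{equation}
At a given point, choose the frame so that $V=|V|_ge_3$. Let $k'=(k_{ab})_{a,b\le2}$ and $k''=(k_{13},k_{23})$, and let $\nabla'\phi=(e_1\phi,e_2\phi)$.

\emph{The integral inequality.} By~\eqref{eq:KC} and~\eqref{eq:trk},
\begin{align*}
 m^{-2}\dv_g\bigl(m^2(kV-(\tr k)V)\bigr)
 &=\Ric(n,V)-N|k|^2-N(\tr k)^2+2k(V,\nabla^g\phi)\\
 &=\Ric(n,V)-N\bigl(|k'|^2+(\tr k')^2+2|k''|^2\bigr)+2|V|_g\langle k'',\nabla'\phi\rangle\\
 &\le\Ric(n,V)+\frac{|V|_g^2}{2N}\,|\nabla'\phi|^2 .
\end{align*}
In the second line all the terms containing $k_{33}$ have cancelled. On the plane orthogonal to $V$ we have $g=\rho^2\delta$, so $|\nabla'\phi|\le\rho^{-1}|\nabla\phi|$. Integrating and using~\eqref{eq:graph}, we obtain~\eqref{eq:SW}.

\emph{The bound on $mN$.} Let $\mathsf L=\Delta_g+\nabla^g\phi$. By~\eqref{eq:trk}, the restriction of a spacetime function $h$ satisfies
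\begin{equation}\label{eq:L}
 \mathsf Lh=\Box h+\bn dh(n,n)+\bg(d\phi,dh).
\end{equation}
From~\eqref{eq:KC} we get $\Delta_gN=N(|k|^2+\Ric(n,n))-V(\tr k)$. Since $K(\phi)=0$, we have $\bn d\phi(K,n)=-W(\phi)$. Differentiating $\tr k=-n(\phi)$ along $V=K-Nn$ then gives
\[
 V(\tr k)=g(\nabla^gN,\nabla^g\phi)+N\,\bn d\phi(n,n).
\]
We combine this with~\eqref{eq:L} for $h=\phi$. The Hessian of $\phi$ cancels, and
\begin{equation}\label{eq:Lmn}
 \mathsf L\log(mN)=|k|^2-|\nabla^g\log N|^2+\Ric(n,n)+\Box m/m .
\end{equation}

Consider points where $N$ is large. There $1-|v|^2=(\rho N)^{-2}$ and $|v|\ge1/2$. Measure sizes with a fixed $K$-invariant Riemannian metric on $\R\times\Sigma$. Then $n=O(N)$. The vectors $e_1,e_2$ are bounded, being orthogonal to $K$. The bivector $n\wedge e_3$ is bounded, because its plane contains $K$. Hence $W_1,W_2=O(N)$ and $W_3=O(1)$. Using $\nabla^gN=W-kV$ and~\eqref{eq:trk}, we find, for some $c>0$,
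\begin{align*}
 |k|^2-|\nabla^g\log N|^2&\ge|k'|^2+cN^{-2}k_{33}^2-C,\\
 e_3\log(mN)&=|v|^{-1}\bigl(\tr k'+(1-|v|^2)k_{33}\bigr)+W_3/N .
\end{align*}
Thus~\eqref{eq:Lmn} and~\eqref{eq:L} give, with a smaller $c$,
\[
 \mathsf L\log(mN)\ge c\,|e_3\log(mN)|^2-C(N^2+m^{-1}),\qquad |\mathsf Lt|\le C(N^2+m^{-1}).
\]
Also $V(t)=1-Nn(t)$ and $n(t)\ge cN$, so $|e_3t|\ge cN$.

Let $\Lambda\geq 1$, and consider a maximum point of $\log(mN)+\Lambda t$ on the graph. There, either $N\le C$ or
\[
 c\Lambda^2N^2\le C\Lambda(N^2+m^{-1}).
\]
For a fixed large $\Lambda$, we get $mN\le C$ at this point. The oscillation of $t$ on the graph is bounded, since $|dw|\le2\rho^2$. Hence $mN\le C$ everywhere.

\emph{Existence.} Replace $\omega$ by $s\omega$, with $s\in[0,1]$. For $s=0$, the function $w=0$ solves~\eqref{eq:EL}. The linearized operator is elliptic and in divergence form. It is therefore an isomorphism from functions modulo constants to functions of mean zero, and the set of $s$ for which a solution exists is open. The bound on $N$ is uniform in $s$ and makes~\eqref{eq:EL} uniformly elliptic. The De Giorgi and Schauder estimates then show that this set is closed.
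\end{proof}

We now transfer the lemma to $\Omega$. Global hyperbolicity is what allows us to close up the manifold without affecting the estimate.

\begin{proposition}\label{prop:slices}
Under~\ref{H1}, let $0\le\chi\in C_c^\infty(\Omega)$ and $\varepsilon_0>0$. Let $w_*$ be an admissible function on $\Omega$, with associated field $v_*$. Then there is a smooth spacelike graph over a neighbourhood of $\supp\chi$ such that
\begin{align}
 \int\chi^2|\curl v|^2&\le\int|v|^2|\nabla\chi|^2+4\int\chi\,|v|\,|\nabla\chi|\,|\nabla\vartheta|+\varepsilon_0,\label{eq:curlsmall}\\
 \int\chi\rho^3|v|^2&\le2\int\chi\rho^3|v_*|^2+\varepsilon_0 .\label{eq:compare}
\end{align}
\end{proposition}

\begin{proof}
Let $A\subset\Omega$ be a compact connected smooth domain with $\supp\chi$ in its interior, and let $p\in A$. There is a constant $C_0\ge\sup_A|w_*|$ such that $|w|\le C_0$ on $A$ for every admissible $w$ with $w(p)=0$. Besides the arrival time $u$ from $p$, consider $u_-(z)=\max\{t:(t,z)\in J^-(p)\}$. Both functions are admissible and proper, and $u_-\le0\le u$. For large $C_1$, the functions
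\[
 w_+=\max(u_-+C_1,0),\qquad w_-=\min(u-C_1,0)
\]
are admissible and compactly supported, and $\pm w_\pm\ge C_0$ on $A$. For any admissible $w$, put $w^\circ=\max(w_-,\min(w,w_+))$. This function is admissible, and it equals $w$ on $A$ when $|w|\le C_0$ there.

Let $A'\subset\Omega$ be a compact connected smooth domain containing the supports of $w_\pm$ in its interior. Embed a neighbourhood of $A'$ in a closed manifold $\Sigma$, for instance by doubling. Extend $\delta$, $\rho$ and $\omega$ to $\Sigma$ so that $|\omega|<\rho^2$. For $0<\varepsilon<1$, apply Lemma~\ref{lem:maximal} with $m=\chi+\varepsilon$, and normalize the solution by $w(p)=0$. The constants below do not depend on $\varepsilon$.

We compare $w$ with $w_*^\circ$, extended by zero, and use $\frac12|v|^2\le1-\sqrt{1-|v|^2}\le|v|^2$. This gives~\eqref{eq:compare} with error $O(\varepsilon)$.

Next we show that the part of $\Sigma$ outside $A'$ does not contribute to~\eqref{eq:SW}. Test~\eqref{eq:EL} with $w-w^\circ$, which vanishes on $A$. As $m=\varepsilon$ off $A$,
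\[
 \int_{\Sigma\smallsetminus A}\rho^4N\langle v,v-v^\circ\rangle\,\vol_\delta=0,
\]
where $v^\circ$ is the field of $w^\circ$. We have $N\langle v,v-v^\circ\rangle\ge-N(1-|v|)\ge-C$ everywhere. Outside $A'$ we have $w^\circ=0$, so $|v^\circ|\le1-c$ for some $c>0$, and $N\langle v,v-v^\circ\rangle\ge cN-C$. Hence $\int_{\Sigma\smallsetminus A'}N\,\vol_\delta\le C$. On that set $\varepsilon N\le C$ and $|\Ric(n,V)|\le CN^3$. By~\eqref{eq:graph},
\[
 \int_{\Sigma\smallsetminus A'}m^2|\Ric(n,V)|\,\vol_g\le C\varepsilon^2\int_{\Sigma\smallsetminus A'}N^2\,\vol_\delta\le C\varepsilon .
\]

Over $A'$ the graph lies in $\cD$. By Proposition~\ref{prop:tod} and~\eqref{eq:TF},
\[
 \Ric(n,V)=-2\langle E\times B,V\rangle-2\mu N|V|_g^2\le-2\langle E\times B,V\rangle .
\]
Write $\bar fF=W+iW'$. Then $W\times W'=|f|^2E\times B$. By~\eqref{eq:slice}, $\curl_gV=-2W'$ and $|f|^2\nabla^g\vartheta=V\times W-NW'$. These identities give
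\[
 -2\langle E\times B,V\rangle=g(\curl_gV,\nabla^g\vartheta)-\frac{N}{2|f|^2}\,|\curl_gV|_g^2 .
\]
Recall that $g(V,\cdot)=v$ and $g\le\rho^2\delta$. Therefore
\[
 \Ric(n,V)\,\vol_g\le dv\wedge d\vartheta-\tfrac12\rho^4|dv|_g^2\,dx\le dv\wedge d\vartheta-\tfrac12|\curl v|^2\,dx .
\]
We insert this in~\eqref{eq:SW} and integrate $m^2dv\wedge d\vartheta$ by parts over $A'$. The boundary term is $O(\varepsilon^2)$, because $|v|<1$. We obtain~\eqref{eq:curlsmall} with error $O(\varepsilon)$, and it remains to take $\varepsilon$ small.
\end{proof}

\subsection{The global description}

\begin{proposition}\label{prop:static}
Under~\ref{H1}, $\vartheta=0$.
\end{proposition}

\begin{proof}
We first construct an admissible $w_*$ with $v_*=O(|x|^{-\alpha})$. The end $\Sext$ is the graph of a function $w_0$ over $\{|x|>R_0\}$. For this graph, $\omega-dw_0=\rho^2g(V,\cdot)$ is a constant form up to $O(|x|^{-\alpha})$. After adding a linear function to $w_0$, we have $\omega-dw_0=O(|x|^{-\alpha})$.

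Choose $R_1$ so that $|\omega-dw_0|\le1/4$ and $\rho^2\ge1/2$ for $|x|\ge R_1$. Let $h=\frac14\max(R_2-|x|,0)$, with $R_2$ so large that $h>|w_0|$ on $|x|=R_1$. Set $w_*=\max(w_0-h,\min(0,w_0+h))$ for $|x|\ge R_1$, and $w_*=0$ elsewhere. This function is admissible and equals $w_0$ for $|x|\ge R_2$.

Let $\eta\colon\R^3\to[0,1]$ be a test function equal to $1$ on the unit ball, and put $\eta_R(x)=\eta(x/R)^2$. Apply Proposition~\ref{prop:slices} with $\chi=\chi_j\eta_R$ and $\varepsilon_0=1/j$, for $j$ fixed and $R$ large. On the support of $\nabla\eta_R$ we have $|\nabla\chi|^2\le CR^{-2}\chi$. So~\eqref{eq:compare} gives
\[
 \int|v|^2|\nabla\chi|^2\le\|\nabla\chi_j\|_2^2+CR^{-2}\bigl(C_j+(1+\log R)R^{3-2\alpha}\bigr).
\]
Since $\alpha>1/2$, we can choose $R=R_j\to\infty$ so that the right-hand side tends to zero.

By~\eqref{eq:curlsmall} and Proposition~\ref{prop:energy}, the corresponding fields $v_j$ satisfy $\curl v_j\to0$ in $L^2_{\mathrm{loc}}(\Omega)$. The last equation of~\eqref{eq:system} holds for each $v_j$, so $\Delta\vartheta=0$ in $\Omega$. The field $\nabla\vartheta\in L^2(\R^3)$ is thus divergence-free and curl-free in $\Omega$, hence in $\R^3$. It must vanish, and $\vartheta=0$.
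\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $(\mathcal M,\bg,\bF)$ be a four-dimensional spacetime with a supercovariantly constant spinor whose Dirac current $K$ is complete. Assume that $\Ric(\ell,\ell)\ge2|\ell\lrcorner\bF|^2$ for all null $\ell$. Let $\cD$ be the domain of outer communications of an asymptotically flat end, and assume that $\cD$ is globally hyperbolic. Then, after a duality rotation, there are a compact set $S\subset\R^3$, a non-negative Radon measure $\nu$ on $\R^3$, and a diffeomorphism $\cD\cong\R\times(\R^3\smallsetminus S)$ under which $K=\partial_t$ and
\[
 \bg=-H^{-2}dt^2+H^2\delta,\qquad \bF=d(H^{-1})\wedge dt,\qquad H(x)=1+\int\frac{d\nu(y)}{|x-y|}.
\]
Moreover:
\begin{enumerate}
\item the metric $H^4\delta$ on $\R^3\smallsetminus S$ is complete;
\item $S$ is contained in $\supp\nu$ and has Hausdorff dimension at most $1/2$;
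\item $\cD$ is electrovacuum if and only if $\supp\nu=S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:timelike} and Proposition~\ref{prop:static}, the metric has the form~\eqref{eq:metric} on $\R\times\Omega$, with $H=\rho>0$ and $d\omega=0$. As $\Omega$ is simply connected, $\omega=dw$ for some $w$. Replacing $t$ by $t-w$ gives the stated metric. On the new slices $V=0$ and $N=f$, so~\eqref{eq:slice} gives $E=\nabla^g\log f$ and $B=0$. This is the stated field.

We have $\Delta H=-\mu H\le0$ in $\Omega$, and $H\to1$ at infinity. So the integral formula follows from~\ref{D}. The metric $H^2\bg=-dt^2+H^4\delta$ is globally hyperbolic, which proves~(1).

For~(2), let $a\in S$ and $\frac12<s<1$. Suppose that $\nu(B_r(a))\le Cr^s$ for all small $r$. The mean of $H$ over $\partial B_r(a)$ is
\[
 1+\int_r^\infty\nu(B_\varrho(a))\,\varrho^{-2}d\varrho\le Cr^{s-1}.
\]
By~\eqref{eq:A1b}, $\int_{B_r(a)}H^2\le Cr^{1+2s}$. Summing over dyadic radii shows that $H^2|x-a|^{-2}$ is integrable near $a$. Hence some segment from a point of $\Omega$ to $a$ has $\int H^2ds<\infty$, which contradicts~(1).

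Therefore $\limsup_{r\to0}r^{-s}\nu(B_r(a))=\infty$ for every $a\in S$. In particular $S\subset\supp\nu$. By the Vitali covering lemma, $S$ has zero $s$-dimensional Hausdorff measure. This holds for all $s\in(\frac12,1)$, and~(2) follows.

Finally, $4\pi\nu=\mu H\,dx$ on $\Omega$. By Proposition~\ref{prop:tod}, there is no matter exactly when this measure vanishes, and then $H$ is harmonic and Maxwell's equations hold. This gives~(3).
\end{proof}

Conversely, a Majumdar--Papapetrou metric with $H$ smooth and superharmonic on $\R^3\smallsetminus S$ carries a supercovariantly constant spinor and satisfies the energy condition~\cite{To}. By~\ref{A}, it is globally hyperbolic when~(1) holds. Example~\ref{ex:cantor} shows that the dimension bound in~(2) is attained. It also shows that the standard solutions can only be singled out by a finiteness condition, and a topological one is enough.

\begin{corollary}
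In Theorem~\ref{thm:main}, suppose in addition that $\cD$ is electrovacuum and that its second Betti number $b_2$ is finite. Then $\cD$ is a standard Majumdar--Papapetrou spacetime with $b_2$ black holes. If $b_2=0$, it is Minkowski space.
\end{corollary}

\begin{proof}
A compact set of Hausdorff dimension less than $1$ is totally disconnected. By Alexander duality, $S$ therefore consists of exactly $b_2$ points. Since $\supp\nu=S$, the measure $\nu$ is a sum of positive point masses at these points.
\end{proof}

\begin{remark}
Our hypotheses concern the spacetime. Completeness of an initial data set does not by itself make the stationary spacetime generated by $K$ globally hyperbolic. So Theorem~\ref{thm:main} does not decide the equality case of the mass--charge inequality for complete initial data with arbitrary ends, and we make no claim about that question.
\end{remark}

\begin{thebibliography}{HKWX26}

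\bibitem[AG01]{AG} D.~H. Armitage, S.~J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem[Bar84]{Ba} R. Bartnik, Existence of maximal surfaces in asymptotically flat spacetimes, \emph{Comm. Math. Phys.} \textbf{94} (1984), 155--175.

\bibitem[BS03]{BS} A.~N. Bernal, M. S\'anchez, On smooth Cauchy hypersurfaces and Geroch's splitting theorem, \emph{Comm. Math. Phys.} \textbf{243} (2003), 461--470.

\bibitem[CJS11]{CJS} E. Caponio, M.~A. Javaloyes, M. S\'anchez, On the interplay between Lorentzian causality and Finsler metrics of Randers type, \emph{Rev. Mat. Iberoam.} \textbf{27} (2011), 919--952.

\bibitem[Car26]{CJ} J.~L. Carmona Jim\'enez, On generalized imaginary $\mathrm{Spin}^c$-Killing spinors, arXiv:2605.07813.

\bibitem[CN95]{CN} P.~T. Chru\'sciel, N.~S. Nadirashvili, All electrovacuum Majumdar--Papapetrou spacetimes with non-singular black holes, \emph{Class. Quantum Grav.} \textbf{12} (1995), L17--L23.

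\bibitem[CRT06]{CRT} P.~T. Chru\'sciel, H.~S. Reall, P. Tod, On Israel--Wilson--Perj\'es black holes, \emph{Class. Quantum Grav.} \textbf{23} (2006), 2519--2540; arXiv:gr-qc/0512116.

\bibitem[CW94]{CW} P.~T. Chru\'sciel, R.~M. Wald, On the topology of stationary black holes, \emph{Class. Quantum Grav.} \textbf{11} (1994), L147--L152.

\bibitem[CG04]{CG} M. Chuaqui, J. Gevirtz, Simple curves in $\R^n$ and Ahlfors' Schwarzian derivative, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 223--230.

\bibitem[CLMS93]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} \textbf{72} (1993), 247--286.

\bibitem[Gal95]{Ga} G.~J. Galloway, On the topology of the domain of outer communication, \emph{Class. Quantum Grav.} \textbf{12} (1995), L99--L101.

\bibitem[Ger83]{Ge} C. Gerhardt, H-surfaces in Lorentzian manifolds, \emph{Comm. Math. Phys.} \textbf{89} (1983), 523--553.

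\bibitem[GH82]{GH} G.~W. Gibbons, C.~M. Hull, A Bogomolny bound for general relativity and solitons in $N=2$ supergravity, \emph{Phys. Lett. B} \textbf{109} (1982), 190--194.

\bibitem[HKWX26]{HKWX} Q. Han, M. Khuri, G. Weinstein, J. Xiong, Electrovacuum black hole uniqueness, arXiv:2609.11140.

\bibitem[HH72]{HH} J.~B. Hartle, S.~W. Hawking, Solutions of the Einstein--Maxwell equations with many black holes, \emph{Comm. Math. Phys.} \textbf{26} (1972), 87--101.

\bibitem[HE73]{HE} S.~W. Hawking, G.~F.~R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem[HZ26]{HZ} S. Hirsch, Y. Zhang, Classification of maximally charged black holes, arXiv:2608.24843.

\bibitem[IW72]{IW} W. Israel, G.~A. Wilson, A class of stationary electromagnetic vacuum fields, \emph{J. Math. Phys.} \textbf{13} (1972), 865--867.

\bibitem[KW13]{KW} M. Khuri, G. Weinstein, Rigidity in the positive mass theorem with charge, \emph{J. Math. Phys.} \textbf{54} (2013), 092501.

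\bibitem[Kow85]{KG} J. Kowalski-Glikman, Positive energy theorem and vacuum states for the Einstein--Maxwell system, \emph{Phys. Lett. B} \textbf{150} (1985), 125--126.

\bibitem[Neh49]{Ne} Z. Nehari, The Schwarzian derivative and schlicht functions, \emph{Bull. Amer. Math. Soc.} \textbf{55} (1949), 545--551.

\bibitem[Per71]{Pe} Z. Perj\'es, Solutions of the coupled Einstein--Maxwell equations representing the fields of spinning sources, \emph{Phys. Rev. Lett.} \textbf{27} (1971), 1668--1670.

\bibitem[Rau26]{Ra} S. Raulot, Charged parallel spinors and applications to mass--charge inequalities, arXiv:2607.05980.

\bibitem[SY88]{SY} R. Schoen, S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, \emph{Invent. Math.} \textbf{92} (1988), 47--71.

\bibitem[SW93]{SW} D. Sudarsky, R.~M. Wald, Mass formulas for stationary Einstein--Yang--Mills black holes and a simple proof of two staticity theorems, \emph{Phys. Rev. D} \textbf{47} (1993), R5209--R5213.

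\bibitem[Tod83]{To} K.~P. Tod, All metrics admitting super-covariantly constant spinors, \emph{Phys. Lett. B} \textbf{121} (1983), 241--244.

\bibitem[Vek62]{Ve} I.~N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
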